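# The quotient property of random Fourier matrices and the failure of instance optimality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $m\le N^{1-\varepsilon}$ random rows of any bounded orthogonal $N\times N$ matrix have the optimal $\ell^1$-quotient property. For the discrete Fourier transform this range is exact, apart from the trivial range $m\asymp N$. The main step is a reverse Khintchine inequality, uniform in the coefficients, for random subsets of a bounded orthonormal system. Following Saab and Yılmaz, we pass to the $\ell^p$-quotient property for $0<p<1$. We obtain improved noise-blind recovery bounds. We also show that, with Fourier measurements, $\ell^p$ minimization is not $(2,2)$ instance optimal in probability for any $0<p\le1$.

## 1. The problem and previous results

For $A\in\mathbb C^{m\times N}$ and $0<p\le 1$, let
$$Q_p(y)=\min\{\|z\|_p: Az=y\},$$
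and let $\Delta_p(y)$ be any minimizer. Let $\sigma_k(x)_p$ be the $\ell^p$ error of best $k$-term approximation. Put
$$L=\log N,\qquad s=m/L,\qquad \|y\|_*=\max\{\|y\|_2,\sqrt L\,\|y\|_\infty\}.$$
When $m\le N^{1-\varepsilon}$, so that $\log(eN/m)\asymp L$, the *quotient property* is the inequality
$$Q_1(y)\le C\sqrt s\,\|y\|_*\qquad\text{for all }y\in\mathbb C^m. \tag{1}$$
The $\ell^\infty$ term is unavoidable when the entries of $A$ are $O(m^{-1/2})$.

**Independent columns.** Property (1) is due to Kashin and Gluskin for Gaussian matrices (see [8, 18]) and to Litvak, Pajor, Rudelson and Tomczak-Jaegermann [13] for subgaussian ones. It was extended to heavy-tailed entries and columns in [7, 10, 12].

Wojtaszczyk [18] used it to prove that, for Gaussian matrices, $\Delta_1$ is robust to noise of unknown size. He also proved that $\Delta_1$ is *$(2,2)$ instance optimal in probability* in the sense of [5]: for each fixed $x$,
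$$\|\Delta_1(Ax)-x\|_2\le C\sigma_k(x)_2$$
with high probability. DeVore, Petrova and Wojtaszczyk [6] proved this for Bernoulli matrices.

Saab and Yılmaz [16] extended the Gaussian results to $p<1$. Their idea is that $\Delta_p$ is governed by the nonconvex body $A(B_p^N)$, and that this body is controlled by its convex hull through a self-improving inequality of Gordon and Kalton [9].

**Structured matrices.** Those proofs of (1) use independent columns. A partial Fourier matrix is determined by about $m\log N$ random bits, and the proofs do not apply to it. To my knowledge, the best bound for subsampled orthogonal matrices has been
$$Q_1(y)\le\sqrt m\,\|y\|_2, \tag{2}$$
used by Brugiapaglia and Adcock [3]. It is sharp for spikes, but it is weaker than (1) by a factor $\sqrt{\log N}$ for spread vectors. They ask why basis pursuit nevertheless performs well on noisy Fourier data.

Burstein, Iosevich and Krause [4] recently obtained a restricted isometry bound for these matrices that is sharp in the Walsh case. It does not give (1).

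We settle two questions for random Fourier measurements. Property (1) holds, and instance optimality in probability of $\Delta_p$ fails.

## 2. Results

Throughout, $0<\varepsilon<1$ and $K\ge1$ are fixed and $N$ is sufficiently large. Constants may depend on $\varepsilon$, $K$ and $p$. For $q\ge1$ define
$$\|a\|_{(q)}=\max\Big\{\sum_i|a_i|b_i:\ 0\le b_i\le1,\ \sum_i b_i^2\le q\Big\}.$$
Then $\|a\|_2\le\|a\|_{(q)}\le\sqrt q\|a\|_2$. For $q\ge2$, this norm is equivalent to the $L^q$ norm of the Rademacher sum with coefficients $a$ [11].

**Theorem A (reverse Khintchine inequality).** Let $\varphi_1,\dots,\varphi_N$ be orthonormal on a probability space, with $|\varphi_i|\le K$. Select each index independently with probability at most $N^{-\varepsilon}$, obtaining a set $\Lambda$. With probability at least $1-N^{-10}$,
$$\Big\|\sum_{i\in\Lambda}a_i\varphi_i\Big\|_{q}\ge c\,\|a\|_{(q)}\qquad\text{for all }a\in\mathbb C^\Lambda\text{ and }2\le q\le\log N.$$

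This is a lower-bound counterpart of Bourgain's $\Lambda(p)$ theorem [1]. Upper moment bounds alone cannot give such an inequality [2, 15].

We consider two models for the rows of $\sqrt m\,A$.

- **(S)** They form a uniformly random $m$-subset of the rows of $\Phi\in\mathbb C^{N\times N}$, where $\Phi\Phi^*=NI$ and $|\Phi_{ij}|\le K$. Here $m\le N^{1-\varepsilon}$.
- **(I)** They are independent copies of a vector $X$ with $\mathbb EXX^*=I$, $\|X\|_\infty\le K$ and $\|X\|_2^2\ge N/K^2$. Here $m\le N^{1/2-\varepsilon}$.

Model (S) contains partial Fourier and Hadamard matrices. Model (I) contains nonharmonic Fourier matrices. The exponent $1/2$ in (I) cannot be increased, since rows may repeat.

**Theorem B (quotient property).** In both models, (1) holds with probability $1-o(1)$. If $m\ge L^2$, then on the same event, for all $0<p\le1$ and all $y$,
$$Q_p(y)\le Cs^{1/p-1}Q_1(y)\le C's^{1/p-1/2}\|y\|_*. \tag{3}$$

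Section 4 shows that both the bound (1) and the range of $m$ in (S) are optimal.

Let $\delta_{2k}$ denote the usual restricted isometry constant of $A$.

**Theorem C (noise-blind recovery).** In either model, let $m\ge L^2$. With probability $1-o(1)$ the following holds whenever $1\le k\le s$ and $\delta_{2k}\le\frac12 4^{-1/p}$. For all $x$ and $e$, the error $h=\Delta_p(Ax+e)-x$ satisfies
$$\|h\|_p\le C\big(\sigma_k(x)_p+s^{1/p-1/2}\|e\|_*\big), \tag{4}$$
$$\|h\|_2\le C\big(k^{1/2-1/p}\sigma_k(x)_p+(s/k)^{1/p-1/2}\|e\|_*\big). \tag{5}$$
If $p=1$, $1\le r<2$, and $X$ is a fresh random row, then also
$$\big(\mathbb E_X|X\cdot h|^r\big)^{1/r}\le C_r\big(s^{-1/2}\sigma_k(x)_1+\|e\|_*\big). \tag{6}$$

In model (S) with $K=1$, the hypothesis on $\delta_{2k}$ holds with probability $1-o(1)$ once $m\ge Ck\log(2k)\log N$ [4]. Take this sample size and $p=1$. For spread noise, (5) lowers the noise factor $\sqrt{\log(2k)\log N}$, obtained by combining [3] and [4], to $\sqrt{\log(2k)}$. I do not claim that this last factor is necessary. The noise term in (4) is optimal for $p=1$, and the one in (6) has no logarithmic loss.

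**Theorem D (failure of instance optimality).** Let $\Phi$ be the character table of any abelian group of order $N$. Use model (S) with $L^2\le m\le N^{1-\varepsilon}$. For every $0<p\le1$ and $0<\delta<1$ there is a deterministic $x$ with $\sigma_1(x)_2\le1$ such that, with probability at least $1-\delta$, every minimizer satisfies
$$\|\Delta_p(Ax)-x\|_2\ge c_\delta\sqrt{\log N}.$$

Thus instance optimality fails for every order $k\ge1$, every constant, and every fixed positive success probability.

Section 7 gives an application to Pisier's stationary sets.

## 3. The reverse Khintchine inequality

We prove a one-sided statement. In this section $\mathbb E$ is integration over the space on which the functions live.

**Proposition 1.** Let $|\Omega|\le N$. For $\omega\in\Omega$, let $V_\omega$ be a space of real mean-zero functions, of dimension one or two, on which $\|v\|_\infty\le K\|v\|_2$. Assume
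$$\Big\|\sum_\omega v_\omega\Big\|_2^2\le L^2\sum_\omega\|v_\omega\|_2^2\qquad(v_\omega\in V_\omega). \tag{7}$$
Select the elements of $\Lambda\subset\Omega$ independently, each with probability at most $N^{-\varepsilon}$. With probability at least $1-N^{-10}$ the following holds.

Suppose $f=\sum_{\omega\in\Lambda}v_\omega$, where $v_\omega\in V_\omega$, $a_\omega=\|v_\omega\|_2$, and $|\mathbb Ev_\omega v_{\omega'}|\le a_\omega a_{\omega'}/L$ for $\omega\ne\omega'$. Then
$$\|\max(f,0)\|_q\ge c\|a\|_{(q)}\qquad(2\le q\le L).$$

We test $f$ against a truncated Riesz product, built one factor at a time. Whenever an unused term of $f$ correlates with the current state, we set it aside without giving it a factor. Such terms lie in a small set determined by the past, so a sparse random $\Lambda$ contains few of them. This counting is in the spirit of the container method of Kleitman–Winston, Balogh–Morris–Samotij and Saxton–Thomason.

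Set
$$\eta=\frac{\varepsilon}{100},\quad M=N^\eta,\quad D=2\Big\lceil\frac{20}\varepsilon\Big\rceil,\quad \tau=\frac1{6D^2},\quad \kappa=\frac{3L}\tau,\quad \beta=\frac{\eta\tau}{12K^3}.$$
Every fixed power of $L$ is $M^{o(1)}$. All error terms below are uniform in $f$ and $q$. Let $P_\omega$ be the orthogonal projection onto $V_\omega$. The dual form of (7) is
$$\sum_\omega\|P_\omega u\|_2^2\le L^2\|u\|_2^2. \tag{8}$$
It also holds for vector-valued $u$, with $P_\omega$ acting on each component.

### 3.1. Discretization

Normalize $\|a\|_2=1$ and write $v_\omega=a_\omega g_\omega$ with $\|g_\omega\|_2=1$. Replace $a_\omega$ by zero if $a_\omega<1/N$, and otherwise round it down to a power of $1-1/M$. Round $g_\omega$ to a fixed $1/M$-net of the unit sphere of $V_\omega$. For each $\omega$ there are at most $M^3$ possible pairs $(a_\omega,g_\omega)$. We number them and call the numbers *labels*.

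Rounding changes $f$ by at most $3L/M$ in $L^2$, and changes $\|a\|_{(q)}$ by $o(1)$. Until the last step, $f$, $a_\omega$ and $g_\omega$ denote the rounded objects. They satisfy $\sum a_\omega^2\le1$, and $|\mathbb Eg_\omega g_{\omega'}|\le2/L$ for distinct indices with nonzero coefficients.

Let $a_1^*\ge a_2^*\ge\cdots$ be the decreasing rearrangement of $a$. By rounding down a maximizer, choose multiples $1\ge b_1^*\ge b_2^*\ge\cdots\ge0$ of $1/N$ with
$$\sum_i(b_i^*)^2\le q,\qquad \sum_i a_i^*b_i^*\ge\|a\|_{(q)}-N^{-1/2}.$$
Put $b_j=\beta b_j^*$.

### 3.2. The process

We process the elements of $\Lambda$ one at a time, each as a *leader* or a *follower*. Let $\omega_j$ denote the $j$th leader. After $n$ steps define the functions
$$S=\sum_{\omega\text{ processed}}a_\omega g_\omega,\qquad Y=\sum_{\omega_j\text{ processed}}\log(1+b_jg_{\omega_j}),$$
$$\mu=\frac{M}{1+(M-1)e^{-Y}},\qquad \nu=\mu\Big(1-\frac\mu M\Big).$$
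Here $|b_jg_{\omega_j}|\le\frac12$ and $0\le\nu\le\mu\le M$. Initially $S=0$ and $\mu=1$.

Fix an orthonormal basis in each $V_\omega$. Let $W$ be the family of functions $\pm(ee'-\mathbb Eee')$, where $e,e'$ run over all these basis vectors. Then $|W|\le8N^2$, and $|w|\le2K^2$ for $w\in W$. Define
$$\Psi=\sum_{w\in W}e^{\kappa\mathbb E\mu w},\qquad \pi(w)=\frac{e^{\kappa\mathbb E\mu w}}\Psi,\qquad \psi(t)=M^2\sin(t/M^2).$$
The *state* after $n$ steps is the vector-valued function
$$U_n=\Big(\nu,\ \mu^3\nu,\ \nu\psi(S),\ \mu\psi'(S),\ \big(\sqrt{\pi(w)}\,\nu w\big)_{w\in W}\Big).$$
For $n\ge1$, its *container* is
$$\mathcal C_n=\{\omega\in\Omega:\ \|P_\omega U_n\|_2>M^{-2}n^{-1/2}\}.$$

Fix an ordering of $\Omega$. The first step takes an element with largest $a_\omega$ as a leader. After step $n\ge1$, the rule is:

- If $\mathcal C_n$ contains an unprocessed element of $\Lambda$, process the first such element as a follower.
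- Otherwise, process an unprocessed element with largest $a_\omega$ as a leader.

*Round $j$* consists of $\omega_j$ and the followers before the next leader. Let $n_j$ be the number of steps in the first $j$ rounds, with $n_0=0$.

### 3.3. Leaders are frequent

**Lemma 2.** In every run, $|\mathcal C_1\cup\dots\cup\mathcal C_n|\le M^{17}n$.

*Proof.* Give a follower step the weight $a_\omega^2$, and the $j$th leader step the weight $a_{\omega_j}^2+b_j^2$. The total weight is at most $1+L$.

Consider an interval of steps of weight $d$. By (7) and $|\log(1+x)-x|\le x^2$, both $S$ and $Y$ change over it by at most $M\sqrt d$ in $L^2$. Hence $\mu$ and $\nu$ change by at most $M^2\sqrt d$.

The first four components of the state are $O(M^3)$-Lipschitz functions of $(\mu,S)\in[0,M]\times\mathbb R$. Differentiation shows that the map $(\mathbb E\mu w)_w\mapsto(\sqrt{\pi(w)})_w$ is $\kappa/2$-Lipschitz from $\ell^\infty$ to $\ell^2$. So the last block of the state changes by $O(\kappa M^3\sqrt d)$. Altogether, the state changes by at most $M^6\sqrt d$.

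Now use the Rademacher–Menshov argument. Write $U(I)$ for the change of the state over an interval $I$. There are at most $2L$ dyadic scales, and $U_n-U_0$ is a sum of terms $U(I)$ with at most one dyadic $I$ per scale. By Cauchy–Schwarz and (8),
$$\sum_\omega\max_n\|P_\omega U_n\|_2^2\le2L^2\|U_0\|_2^2+4L^3\sum_{I\text{ dyadic}}\|U(I)\|_2^2=O(L^5M^{12})\le M^{13}.$$
Each element of $\mathcal C_1\cup\dots\cup\mathcal C_n$ contributes at least $M^{-4}/n$ to the left side. ∎

**Lemma 3.** With probability at least $1-N^{-10}$, every run satisfies $n_j\le Dj$ for all $j$.

*Proof.* If $n_j>Dj$, then the first $n=Dj$ steps include at most $j$ leaders, and hence at least $n/2$ followers. A *script* for these steps records:

- the type and the label of each step;
- the identity and the number $b_i$ of each leader.

It does not record the identities of the followers. There are at most $(2M^3)^nN^{3j}$ scripts.

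Fix a script and simulate the process as follows. At a leader step, use the recorded data. At a follower step, compute the current container and scan it in order, skipping earlier leaders and sites already queried. Query whether each site belongs to $\Lambda$, until an answer is positive, and use that site with the recorded label. Abort if no site is found or if more than $M^{17}n$ queries are needed in total.

If the script comes from an actual run, the simulation reproduces that run, and by Lemma 2 it does not abort.

For a fixed script, no site is queried twice. Each answer is therefore positive with conditional probability at most $N^{-\varepsilon}=M^{-100}$. The probability of at least $n/2$ positive answers is at most
$$\binom{\lfloor M^{17}n\rfloor}{n/2}M^{-50n}\le(2eM^{-83})^{n/2}.$$
The union bound over scripts gives at most $N^{3j}M^{-38Dj}\le N^{-12j}$. Sum over $j\ge1$. ∎

From now on we work on this event, and the argument is deterministic.

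For $\omega$ in round $j\ge2$, let $\theta_\omega=\|P_\omega U_{n_{j-1}}\|_2$. In round 1, put $\theta_\omega=0$. If $u$ is one of the first four components of the state at the start of the round containing $\omega$, then
$$|\mathbb Eug_\omega|\le\theta_\omega. \tag{9}$$
In round 1 this holds because these components are constant.

A round $j\ge2$ starts only when the container has no unprocessed element of $\Lambda$. So all its elements satisfy $\theta_\omega^2\le M^{-4}/n_{j-1}$. If $\omega$ is processed at step $i$ of the run, then $i\le Dj\le2Dn_{j-1}$. Hence $\sum\theta_\omega^2\le2DM^{-4}(1+L)$, and
$$\sum_jb_j\theta_{\omega_j}+\sum_\omega a_\omega\theta_\omega=O(LM^{-2}). \tag{10}$$

### 3.4. The test function

Let $\mu_j,S_j$ be the functions at the end of round $j$. Within round $j$, write $\mu,\nu,S,\pi$ for the values at its start. Put $\mu^+=\mu_j$, $b=b_j$, $g=g_{\omega_j}$ and $x=bg$. The definition of $\mu$ gives
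$$\mu^+-\mu=\frac{\nu x}{1+x\mu/M}.$$
Since $|x|\le\frac12$, we have pointwise
$$|\mu^+-\mu|\le2|x|\mu,\qquad 0\le\nu x-(\mu^+-\mu)\le\frac{2x^2\mu^2}M,\qquad |\mu^+-\mu-\mu x|\le\frac{2|x|\mu^2}M. \tag{11}$$

**Moments.** The inequality $(1+t)^4\le1+4t+11t^2$ for $|t|\le1$, together with (11), gives
$$(\mu^+)^4\le\mu^4+4\mu^3\nu x+44\mu^4x^2.$$
By (9), $\mathbb E(\mu^+)^4\le(1+44K^2b^2)\mathbb E\mu^4+4b\theta_{\omega_j}$. Iterating and using (10),
$$\mathbb E\mu_j^4\le2e^{44K^2\beta^2q}\le\min(M,2e^q). \tag{12}$$
In particular $\mathbb E\mu_j^2\le M^{1/2}$. By (9) and (11), $|\mathbb E(\mu^+-\mu)|\le b\theta_{\omega_j}+2K^2b^2M^{-1/2}$. Summing,
$$\mathbb E\mu_j=1+o(1)\quad\text{uniformly in }j. \tag{13}$$

**Covariances.** Let $\Psi_j$ be the value of $\Psi$ after round $j$, and put $z_w=b\,\mathbb E\nu wg$. By (11)–(13),
$$\mathbb E(\mu^+-\mu)w\le z_w+4K^4b^2M^{-1/2},\qquad \kappa|z_w|\le4\kappa K^3\beta=\log M.$$
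For $j\ge2$, the last block of the state and Cauchy–Schwarz give $\sum_w\pi(w)|z_w|\le b\theta_{\omega_j}$. Since $e^{\kappa z_w}\le1+\kappa M|z_w|$,
$$\Psi_j/\Psi_{j-1}\le\exp\big(\kappa Mb\theta_{\omega_j}+4\kappa K^4b^2M^{-1/2}\big).$$
For $j=1$, the bound $e^{\kappa z_w}\le M$ shows that the ratio is at most $2M$. Since $\Psi_0=|W|$, (10) gives $\Psi_j\le16N^2Me^{o(1)}\le N^3$. Thus $|\mathbb E\mu_jw|\le\tau$ for all $w\in W$. Expanding in the bases, we obtain for all $\omega,\omega'$, equal or not,
$$\big|\mathbb E\mu_jg_\omega g_{\omega'}-(\mathbb E\mu_j)(\mathbb Eg_\omega g_{\omega'})\big|\le2\tau. \tag{14}$$

**Correlation with $f$.** Let $h=S_j-S_{j-1}$, and let $\bar a_j$ be the sum of the coefficients $a_\omega$ in round $j$. Then $\|h\|_\infty\le K\bar a_j$ and $\|S\|_2\le L$. Since $|\psi''|\le M^{-2}$ and $\mu^+\le M$,
$$\mu^+\psi(S+h)-\mu\psi(S)=(\mu^+-\mu)\psi(S)+\mu\psi'(S)h+(\mu^+-\mu)\psi'(S)h+O(h^2/M).$$
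Three of these terms have negligible expectation.

- For the first, use $|\psi(S)|\le|S|$ and $\mathbb E\mu^2|S|\le LM^{1/2}$, which follows from (12). By (9) and (11), its expectation has modulus at most $b\theta_{\omega_j}+2K^2b^2LM^{-1/2}$.
- For the second, (9) gives the bound $\sum a_\omega\theta_\omega$, summed over the round.
- For the last, (7) bounds the total over all rounds by $O(L^2/M)$.

By (10), these three terms contribute $o(1)$ in total.

For the third term, use (11) and $|\psi'(S)-1|\le|S|/M^2$ to get
$$\mathbb E(\mu^+-\mu)\psi'(S)h=b\,\mathbb E\mu gh+O(M^{-1/2})\,b\bar a_j.$$
By (13), (14) and the near-orthogonality of the $g_\omega$, this is at least $b(a_{\omega_j}-3\tau\bar a_j)$. If $a_{\omega_j}=0$, then $h=0$ and the bound is trivial.

Let $\mu_{\rm f}$ be the final value of $\mu$. The final value of $S$ is $f$, and $\mathbb E\mu_{\rm f}|f-\psi(f)|\le L^2/M$. Summing over the rounds,
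$$\mathbb E\mu_{\rm f}f\ge\sum_jb_ja_{\omega_j}-3\tau\sum_jb_j\bar a_j-o(1). \tag{15}$$

### 3.5. Conclusion

By Lemma 3, at most $D(j-1)$ elements precede $\omega_j$, so $a_{\omega_j}\ge a^*_{D(j-1)+1}$. There are also at least $|\Lambda|/D$ rounds. By monotonicity,
$$\sum_jb_ja_{\omega_j}\ge\frac\beta D\sum_ia_i^*b_i^*\ge\frac\beta D\|a\|_{(q)}-o(1).$$
The element processed at step $i$ lies in a round $j\ge\lceil i/D\rceil$, so its weight $b_j$ is at most $\beta b^*_{\lceil i/D\rceil}$. The sequence $(D^{-1/2}b^*_{\lceil i/D\rceil})_i$ is admissible in the definition of $\|a\|_{(q)}$. Hence
$$\sum_jb_j\bar a_j\le\beta\sqrt D\,\|a\|_{(q)}.$$
So (15) gives $\mathbb E\mu_{\rm f}f\ge\frac{\beta}{2D}\|a\|_{(q)}-o(1)$.

Undoing the rounding costs $o(1)$, because $\|\mu_{\rm f}\|_2\le M^{1/4}$. The original coefficients satisfy $\|a\|_{(q)}\ge1$, so the original $f$ satisfies
$$\mathbb E\mu_{\rm f}f\ge\frac{\beta}{3D}\|a\|_{(q)}.$$
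Finally $\mu_{\rm f}\ge0$, and for the conjugate exponent $q'$, (12) and (13) give
$$\|\mu_{\rm f}\|_{q'}\le\|\mu_{\rm f}\|_1^{1-2/q}\|\mu_{\rm f}\|_2^{2/q}\le4.$$
Hölder's inequality proves Proposition 1 with $c=\beta/(12D)$. ∎

**Proof of Theorem A.** Adjoin an independent variable $\zeta$, uniform on $\{\pm1,\pm i\}$, and put
$$V_j=\{\operatorname{Re}(u\zeta\varphi_j):u\in\mathbb C\}. \tag{16}$$
These functions have mean zero. For any $\varphi,\varphi'$ on the original space,
$$\mathbb E\operatorname{Re}(\zeta\varphi)\operatorname{Re}(\zeta\varphi')=\tfrac12\operatorname{Re}\langle\varphi,\varphi'\rangle.$$
So the $V_j$ are mutually orthogonal, and Proposition 1 applies with constant $\sqrt2K$. ∎

## 4. The quotient property

**Proof of (1).** Regard the rows of $\sqrt m A$ as functions $\varphi_i$ on $\{1,\dots,N\}$ with the uniform measure. We claim that, with probability $1-o(1)$,
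$$\|A^*u\|_\infty\ge cm^{-1/2}\|u\|_{(L)}\qquad\text{for all }u\in\mathbb C^m. \tag{17}$$

In model (S), couple the sample so that, with probability $1-o(1)$, it lies inside a Bernoulli set of density $N^{-\varepsilon/2}$. Then apply Theorem A.

In model (I), first draw $N$ independent rows $X_i$. We use the matrix Chernoff inequality [17]. It states that a sum of independent positive semidefinite $N\times N$ matrices, each of norm at most $R$, with total mean $I$, has norm at least $t\ge e$ with probability at most $N(e/t)^{t/R}$. Therefore $\|N^{-1}\sum X_iX_i^*\|\le10K^2L$ with probability $1-o(1)$. On this event the spaces (16) satisfy (7), and $\|v\|_\infty\le\sqrt2K^2\|v\|_2$ on each of them.

Select indices independently with probability $N^{-1/2}$, and keep the first $m$ selected rows. Enough are selected with probability $1-o(1)$, and the retained rows have the required law. Since $\mathbb E|\langle\varphi_i,\varphi_{i'}\rangle|^2=1/N$ for $i\ne i'$, all their pairwise inner products are at most $K^{-2}/L$ in modulus, except with probability $m^2K^4L^2/N=o(1)$. Proposition 1 now gives (17).

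Comparing support functions, (17) says that
$$A(B_1^N)\supset cm^{-1/2}\big(B_\infty^m\cap\sqrt L\,B_2^m\big).$$
This is (1). ∎

**Proof of (3).** We use the self-improvement argument of [9, 16], with Maurey's empirical method in place of sign selection.

Let $Az=y$ with $\|z\|_1=Q_1(y)>0$. Consider the random vector equal to $\|z\|_1\operatorname{sgn}(z_j)e_j$ with probability $|z_j|/\|z\|_1$. Let $z'$ be the average of $\ell$ independent copies. Then $\|z'\|_p\le\ell^{1/p-1}\|z\|_1$. A variance computation and Hoeffding's inequality give
$$\mathbb E\|A(z-z')\|_2\le\frac{K\|z\|_1}{\sqrt\ell},\qquad \mathbb E\|A(z-z')\|_\infty\le CK\|z\|_1\sqrt{\frac{\log 2m}{\ell m}}.$$
Since $m\ge L^2$, some realization has $\|y-Az'\|_*\le C_2Q_1(y)/\sqrt\ell$.

Let $d=\sup_{y\ne0}Q_p(y)/\|y\|_*$. It is finite because $A$ is onto. Subadditivity of $Q_p^p$ gives
$$Q_p(y)^p\le\big(\ell^{1-p}+(C_2d/\sqrt\ell)^p\big)\,Q_1(y)^p. \tag{18}$$
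Let $C_1$ be the constant in (1). Choose $\ell\asymp s$ with $(C_1C_2\sqrt{s/\ell})^p\le\frac12$. Then
$$d^p\le\ell^{1-p}(C_1\sqrt s)^p+\tfrac12d^p,$$
so $d\le Cs^{1/p-1/2}$. Substituting this into (18) proves (3), and with it Theorem B. ∎

**The bound (1) is optimal.** Suppose $|A_{ij}|\le K/\sqrt m$. Every $y\neq0$ satisfies
$$Q_1(y)\ge\sqrt m\,\|y\|_\infty/K,\qquad Q_1(y)\ge\|y\|_2^2/\|A^*y\|_\infty.$$
If the entries of $y$ receive random signs, then $\mathbb E\|A^*y\|_\infty\le CK\|y\|_2/\sqrt s$. So every $y$ has a signing with $Q_1(y)\ge c\sqrt s\|y\|_*$. Taking $x=0$ shows that the noise term in (4) is also optimal for $p=1$.

**The range of $m$ is optimal.** For general $m$, the quotient property is defined with $L_*=\log(eN/m)$ in place of $L$. If $L_*=O(1)$, it follows from (2). Suppose instead that $L_*\to\infty$ and $L_*/L\to0$, and let $\Phi$ be the cyclic Fourier matrix.

Choose a power of two $r\to\infty$ with $r\le\min\{L_*,L/(2L_*)\}$. With probability $1-o(1)$, the sample contains a Bernoulli set of density $e^{-L_*}$. Each of $\lfloor N/r\rfloor$ disjoint intervals of length $r$ lies in that set with probability at least $N^{-1/2}$. So one of them does, with probability $1-o(1)$.

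Let $y$ be the Rudin–Shapiro sequence on this interval. Then $\|A^*y\|_\infty\le\sqrt{2r/m}$, and hence $Q_1(y)\ge\sqrt{rm/2}$. On the other hand,
$$\sqrt{m/L_*}\,\max\{\|y\|_2,\sqrt{L_*}\|y\|_\infty\}=\sqrt m.$$
Thus the quotient constant tends to infinity.

## 5. Proof of Theorem C

The deduction of (4) and (5) follows [16, 18]. Split an arbitrary $v$ into blocks $v_0,v_1,\dots$ of $k$ coordinates, in decreasing order of magnitude. Then $\sum_{j\ge1}\|v_j\|_2\le k^{1/2-1/p}\|v\|_p$. Write $\delta=\delta_{2k}$. Expanding $\langle Av_0,Av\rangle$ gives
$$(1-\delta)\|v_0\|_2\le\sqrt{1+\delta}\,\|Av\|_2+\delta k^{1/2-1/p}\|v\|_p.$$
Consequently
$$\|v\|_2\le C\big(\|Av\|_2+k^{1/2-1/p}\|v\|_p\big), \tag{19}$$
and $\|v_0\|_p^p\le\frac14\|v\|_p^p$ when $Av=0$.

For $v=\Delta_p(Ax')-x'$, minimality gives $\|v\|_p^p\le2\|v_0\|_p^p+2\sigma_k(x')_p^p$. Hence $\|v\|_p^p\le4\sigma_k(x')_p^p$. Apply this to $x'=x+z$, where $Az=e$ and $\|z\|_p=Q_p(e)$. We obtain
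$$\|h\|_p^p\le4\sigma_k(x)_p^p+5Q_p(e)^p.$$
Now (3) gives (4). Since $Ah=e$, (19) gives (5).

Estimate (6) follows from (4) and the next lemma. Its proof is the margin argument of Schapire, Freund, Bartlett and Lee.

**Lemma 4.** With probability $1-o(1)$, for all $h$ and all $1\le r<2$,
$$(\mathbb E_X|X\cdot h|^r)^{1/r}\le C_r\big(\|Ah\|_2+\|h\|_1/\sqrt s\big).$$

*Proof.* Let $P$ be the law of a row, and let $\hat P$ be the empirical law of the sample. Let $\mathcal H_\ell$ be the set of averages of $\ell$ elements of $2\sqrt s\,\{\pm e_j,\pm ie_j\}$. Then $|\mathcal H_\ell|\le(4N)^\ell$. For dyadic $t\in[2,K\sqrt s]$, put $\ell=\lceil Cst^{-2}\log t\rceil$.

For a fixed set $E$, Chernoff's inequality gives $P(E)\le2\hat P(E)+100\ell L/m$, except with probability $N^{-12\ell}$. This is valid with or without replacement. By a union bound, we may assume it for all sets $E=\{|X\cdot h'|>2t\}$ with $h'\in\mathcal H_\ell$, and for all these $t$.

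Suppose $\|Ah\|_2\le1$ and $\|h\|_1\le\sqrt s$. Maurey sampling and Hoeffding's inequality give an $h'\in\mathcal H_\ell$ with
$$(P+\hat P)\{|X\cdot(h-h')|>t\}\le2t^{-2}.$$
Also $\hat P\{|X\cdot h|>t\}\le t^{-2}$, so $\hat P\{|X\cdot h'|>2t\}\le3t^{-2}$. Therefore
$$P\{|X\cdot h|>3t\}\le8t^{-2}+100\ell L/m\le Ct^{-2}\log t.$$
Since $|X\cdot h|\le K\sqrt s$, summing over dyadic $t$ proves the lemma. ∎

## 6. Proof of Theorem D

Let $G$ be the group, so that $(\Phi x)(\gamma)=\sum_{t\in G}x(t)\gamma(t)$. Let $\Lambda\subset\hat G$ be the sample. We construct a vector of bounded norm whose measurements have one dominant spike.

Put $\alpha=\delta/4$, and fix $J$ with $e^{-\alpha J}\le\alpha$. Let $c_0\le1$ be the constant of Proposition 1 for the parameters $\varepsilon/3$ and $\sqrt2$, and put $\rho=c_0/8$. Choose disjoint sets $E_1,\dots,E_J\subset\hat G$, each of size $\lfloor\alpha N/m\rfloor$, with union $E$. Define $z$ by
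$$\Phi z=\sqrt m\sum_{j=1}^J\rho^j\mathbf 1_{E_j}.$$
By Parseval, $\|z\|_2\le1$.

The counts $|\Lambda\cap E_j|$ converge to independent Poisson variables of mean $\alpha$. Each of the following statements therefore fails with probability at most $\alpha+o(1)$:

- some count is nonzero;
- the first nonzero count, if there is one, equals one;
- $|\Lambda\cap E|\le J$.

Assume all three. Let $E_{j_0}$ be the first set that is hit, and let $\gamma_0$ be its sampled element.

### The case $p<1$

Take $x=z$ and $\hat x=\Delta_p(Az)$. We have $\|Az\|_2\le\sqrt J$. By (2) and the first inequality in (3),
$$\|\hat x\|_p\le C\sqrt J\,s^{1/p-1}\sqrt m.$$
The measurement at $\gamma_0$ forces $\|\hat x\|_1\ge\rho^J\sqrt m$. Hölder's inequality gives $\|\hat x\|_1^{2-p}\le\|\hat x\|_p^p\|\hat x\|_2^{2-2p}$. Therefore
$$\|\hat x\|_2\ge c_\delta\sqrt{m/s}=c_\delta\sqrt L.$$
Since $\|x\|_2\le1$, the result follows.

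### The case $p=1$

Let $e_0$ be the unit vector at $0\in G$. Take
$$x=z-Re_0,\qquad R=\rho^{J+1}\sqrt L,\qquad y=\Phi x.$$
Then $\sigma_1(x)_2\le1$, and $y(\gamma_0)\ge\frac12\rho^{j_0}\sqrt m$. We show that every minimizer is nonnegative at $0$.

For $\gamma\in\Lambda\setminus\{\gamma_0\}$ put $w(\gamma)=y(\gamma)/y(\gamma_0)$. This vector is real and is constant outside $E$. It satisfies
$$\|w\|_\infty\le2\rho,\qquad\|w\|_2\le2\rho(\sqrt J+\sqrt L)\le4\rho\sqrt L. \tag{20}$$

**Claim.** Outside an event of probability $o(1)$, there is a probability measure $\lambda$ on $G$ with
$$\sum_t\lambda(t)\gamma(t)\overline{\gamma_0(t)}=w(\gamma)\qquad\text{for all }\gamma\in\Lambda\setminus\{\gamma_0\}.$$

To prove this, index spaces by the sets $\omega=\{\chi,\bar\chi\}$ of nontrivial characters, and let $V_\omega=\operatorname{span}(\operatorname{Re}\chi,\operatorname{Im}\chi)$. These spaces are mutually orthogonal and have mean zero. An orthonormal basis of $V_\omega$ is $T_\omega=\sqrt2(\operatorname{Re}\chi,\operatorname{Im}\chi)$, or $T_\omega=\chi$ if $\chi$ is real.

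Couple $\Lambda$ inside a Bernoulli set $\Lambda'$ of density $N^{-\varepsilon/2}$. For a fixed $\gamma_0$, call $\omega$ selected if $\gamma_0\omega$ meets $\Lambda'$. The selections are independent, and each has probability at most $N^{-\varepsilon/3}$. By a union bound, Proposition 1 holds for all $N$ choices of $\gamma_0$ simultaneously, with probability $1-o(1)$.

Comparing support functions, the convex hull of the points $(T_\omega(t))_{\omega\text{ selected}}$, $t\in G$, then contains every $(u_\omega)$ with
$$\max_\omega|u_\omega|\le c_0,\qquad\sum_\omega|u_\omega|^2\le c_0^2L. \tag{21}$$

For $\gamma=\gamma_0\chi\in\Lambda\setminus\{\gamma_0\}$, prescribe $u_\omega=(\sqrt2w(\gamma),0)$, or $u_\omega=w(\gamma)$ if $\chi$ is real. Set the other $u_\omega$ to zero.

Two prescriptions can conflict only if $\gamma$ and $\gamma_0^2\bar\gamma$ are distinct sampled characters, at least one of which lies in $E$. Such a configuration consists of three distinct sampled characters and is determined by two elements of $E$. Its probability is therefore at most $|E|^2(m/N)^3=o(1)$. By (20), the prescribed vector satisfies (21). This proves the claim.

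The vector $x'(t)=y(\gamma_0)\lambda(t)\overline{\gamma_0(t)}$ satisfies $Ax'=Ax$ and $\|x'\|_1=y(\gamma_0)$. Every feasible $\hat x$ satisfies
$$y(\gamma_0)=\sum_t\hat x(t)\gamma_0(t)\le\|\hat x\|_1.$$
So every minimizer attains equality here, which forces $\hat x(t)\gamma_0(t)\ge0$ for all $t$. In particular $\hat x(0)\ge0$. Since $x(0)=z(0)-R$ and $|z(0)|\le1$,
$$\|\hat x-x\|_2\ge R-1\ge c_\delta\sqrt L.$$
In both cases the total failure probability is at most $3\alpha+o(1)\le\delta$. ∎

## 7. Large stationary sets

Following Pisier [14], a set $\Gamma\subset\mathbb Z$ is *stationary* if
$$\mathbb E\Big\|\sum_n\pm a_ne^{int}\Big\|_\infty\le C\Big\|\sum_na_ne^{int}\Big\|_\infty$$
for all finitely supported $a$ on $\Gamma$, where the signs are independent and uniform.

**Corollary 5.** For every $0<\varepsilon<1$ there is a stationary set $\Gamma\subset\mathbb N$ with $|\Gamma\cap[1,x]|\ge x^{1-\varepsilon}$ for arbitrarily large $x$.

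*Proof.* Apply Proposition 1 to $V_n=\operatorname{span}(\cos nt,\sin nt)$, $1\le n\le N$. It gives a set $\Gamma_N\subset[1,N]$ of size at least $\frac12N^{1-\varepsilon/2}$ such that every $f=\sum_{n\in\Gamma_N}a_ne^{int}$ satisfies $\max\operatorname{Re}f\ge c\|a\|_{(L)}$. Since $\|f'\|_\infty\le N^{3/2}\|a\|_{(L)}$, we have $\operatorname{Re}f\ge\frac c2\|a\|_{(L)}$ on an interval of length $N^{-2}$.

By duality, $\|a\|_{(L)}=\min_{a=a'+a''}(\|a'\|_1+\sqrt L\|a''\|_2)$. The Salem–Zygmund inequality bounds the expected supremum of the randomly signed polynomial with coefficients $a''$ by $C\sqrt L\|a''\|_2$. Hence
$$\mathbb E\Big\|\sum\pm a_ne^{int}\Big\|_\infty\le C\|a\|_{(L)}. \tag{22}$$

Put $d_1=1$ and $d_{j+1}=13N_j^2d_j$, choosing $N_j$ so large that $|\Gamma_{N_j}|\ge(d_jN_j)^{1-\varepsilon}$. Let $\Gamma=\bigcup_jd_j\Gamma_{N_j}$.

A polynomial with spectrum in $\Gamma$ has the form $\sum_jf_j(d_jt)$, with coefficient blocks $a^{(j)}$. Every interval of length $4\pi/d_j$ contains an interval of length $4\pi/d_{j+1}$ on which $\operatorname{Re}f_j(d_jt)\ge\frac c2\|a^{(j)}\|_{(\log N_j)}$. Nesting these intervals shows that the polynomial has supremum at least $\frac c2\sum_j\|a^{(j)}\|_{(\log N_j)}$. Summing (22) over the blocks completes the proof. ∎
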